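\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Compact approximation with quantifier alternations]{Compact approximation of definable sets and their complements, with any number of quantifier alternations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the approximation theorem of Gabrielov and Vorobjov to monotone families with any number of parameters. The compact approximation is homotopy equivalent to the given o-minimal set, their complements are homotopy equivalent too, and our bound on the number of infinitesimals in the construction is sharp. In particular, a set given by an arbitrary first-order formula is homotopy equivalent to a compact set given by non-strict inequalities, in the same functions, with the same sequence of quantifiers.
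\end{abstract}
\maketitle

\section*{Introduction}

This paper is about replacing a set, definable in an o-minimal structure over the reals, by a compact set with the same homotopy type and almost the same description. Such replacements are needed because the usual tools for bounding and computing homology, such as Mayer--Vietoris inequalities and the spectral sequence of a projection \cite{GVZ}, require closed or open sets.

For quantifier-free formulae a replacement was found by Gabrielov and Vorobjov \cite{GV05}. In \cite{GV} they considered a set $S=\bigcup_\delta\bigcap_\eps S_{\delta,\eps}$, with compact $S_{\delta,\eps}$, and the union $T$ of $m+1$ members of this family, taken at widely separated values of the parameters. Their main theorem gives epimorphisms from the homotopy and homology groups of $T$ onto those of $S$ in degrees up to $m$. For families coming from quantifier-free formulae it gives isomorphisms in degrees below $m$, and $T\simeq S$ for $m\ge\dim S$. They conjectured the same for general families. Basu, Gabrielov and Vorobjov \cite{BGV} treated the two-dimensional case of the conjecture. A quantitative version of the theorem is proved in \cite{BCT}, and an equivariant one in \cite{BR}.

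Two-parameter families pass through existential quantifiers, but not directly through universal ones. Betti numbers of sets defined with quantifier alternations were bounded in \cite{GVZ} when the quantifier-free part defines an open or a closed set. Recently Mansfield and Vorobjov \cite{MV} removed this condition for restricted Pfaffian formulae with one alternation. They build a two-parameter family from a {\L}ojasiewicz inequality and use the epimorphisms of \cite{GV}.

We allow monotone families with any number $2\ell$ of parameters. This class is closed under both quantifiers. We prove that $(m+1)\ell$ pairs of infinitesimals give isomorphisms in degrees below $m$, and that in general one pair fewer does not suffice. Once $m$ reaches the dimension, $T$ is homotopy equivalent to $S$, and the complement of $T$ is homotopy equivalent to the complement of $S$. The case $\ell=1$ includes the conjecture of \cite{GV} for families monotone in both parameters. The statement on complements appears to be new even for quantifier-free formulae. Families that are not monotone are covered after a simple modification.

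As a result we get an explicit compact replacement for every first-order formula, in every o-minimal structure over the real field. Applied to sentences, the construction also proves a conjecture of Schaefer and \v{S}tefankovi\v{c} \cite{SS} on the theory of the reals over compact domains.

\subsection*{Notations}
We write $\simeq$ for homotopy equivalence, $D^k$ for the closed $k$-ball, and $\Sph^n$ for $\Real^n\cup\{\infty\}$. Interiors are taken in the ambient compact set. Contractible spaces are non-empty. A pair $(U,T)$ is \emph{$m$-connected} if for $0\le k\le m$ every map $(D^k,\partial D^k)\to(U,T)$ is homotopic, as a map of pairs, to a map into $T$.

\section{Main result}\label{sec:main}

Throughout, ``definable'' refers to a fixed o-minimal expansion of the real field, with parameters.

\begin{definition}
A \emph{gauge} is a continuous strictly increasing definable function $\phi:(0,1]\to(0,1)$ with $\phi(r)<r$. Its $c$-fold iterate is denoted by $\phi^c$. Put
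$$\Lambda_k(\phi):=\{t\in(0,1)^k\mid t_i\le\phi(t_{i+1})\ \text{for}\ 1\le i\le k\},\qquad\text{where}\ t_{k+1}:=1.$$
A property of $t$ holds \emph{generically} if it holds on $\Lambda_k(\phi)$ for some gauge $\phi$.
\end{definition}

Minima and compositions of gauges are gauges. A subsequence of length $j$ of a point of $\Lambda_k(\phi)$ lies in $\Lambda_j(\phi)$. By Lemma~\ref{le:generic} below, a definable property holds generically exactly when it holds for $0<t_1\ll\dots\ll t_k\ll1$ in the sense of \cite{GV}.

We call a point $(\eps_1,\delta_1,\dots,\eps_\ell,\delta_\ell)\in\Lambda_{2\ell}(\phi)$ a \emph{configuration} of $\ell$ \emph{windows} $[\eps_i,\delta_i]$.

\begin{definition}\label{def:rep}
Let $G$ be a compact definable set and $S\subset G$ a definable subset. Let $\{S_t\}$, $t\in\Lambda_{2\ell}(\phi_0)$, be a definable family of compact subsets of $G$. It is \emph{monotone} if $S_t\subset S_{t'}$ whenever each window of $t'$ is contained in the corresponding window of $t$. A monotone family is a \emph{representation of $S$ of order $\ell$} if
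\begin{itemize}
\item[(a)] for each $x\in S$, generically $x\in\inte S_t$;
\item[(b)] for each compact definable $K\subset G\setminus S$, generically $K\cap S_t=\emptyset$.
\end{itemize}
\end{definition}

The gauges in (a) and (b) may depend on $x$ and $K$. All gauges below are taken to be at most $\phi_0$.

\begin{example}\label{ex:GV}
In \cite{GV} the sets $S_{\delta,\eps}$ decrease to $S_\delta$ as $\eps\searrow0$, the sets $S_\delta$ increase to $S$ as $\delta\searrow0$, and $S_\delta\subset\inte S_{\delta',\eps'}$ for $\delta'\ll\delta$ and all $\eps'$. These conditions imply (a) and (b). So such a family is a representation of order $1$ provided that $S_{\delta,\eps}$ grows as $\delta$ decreases. This is so for the families that \cite{GV} attaches to quantifier-free formulae and to their projections.
\end{example}

\begin{definition}
Let $\lambda$ be a configuration of $M\ge\ell$ windows. Write $t\subset\lambda$ if $t$ consists of $\ell$ of these windows. Define the compact set
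$$T=T(\lambda):=\bigcup_{t\subset\lambda}S_t.$$
\end{definition}

For $\ell=1$ and $M=m+1$ this is the set $T(S)$ of \cite{GV}.

A \emph{good neighbourhood} of a definable set $X\subset G$ is a definable open set $U\supset X$ such that $X\hookrightarrow U$ is a homotopy equivalence. Good neighbourhoods always exist (Lemma~\ref{le:good}).

\begin{theorem}\label{th:main}
Let $\{S_t\}$ be a representation of $S$ of order $\ell$. Put $d:=\dim S$ if $\ell=1$, and $d:=\dim G$ otherwise. Let $U$ and $U'$ be good neighbourhoods of $S$ and $G\setminus S$.
\begin{itemize}
\item[(i)] If $M\ge(m+1)\ell$, then generically $T\subset U$ and the pair $(U,T)$ is $m$-connected. Hence the induced maps
$$\pi_k(T)\to\pi_k(S),\qquad H_k(T)\to H_k(S)$$
are isomorphisms for $k<m$ and epimorphisms for $k=m$.
\item[(ii)] If $M\ge(d+1)\ell$, then generically $T\subset U$ and $G\setminus T\subset U'$, and both inclusions are homotopy equivalences. Hence
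$$T\simeq S\qquad\text{and}\qquad G\setminus T\simeq G\setminus S.$$
\item[(iii)] For all $\ell,m\ge1$ there is a representation of order $\ell$, with $d=m$, for which the conclusion of {\rm(i)} and both equivalences in {\rm(ii)} fail when $M=(m+1)\ell-1$.
\end{itemize}
\end{theorem}

The main application concerns sets of the form
\begin{equation}\label{eq:S}
S=\{x\in\Real^n\mid Q_1y_1\in\Real^{n_1}\cdots Q_\omega y_\omega\in\Real^{n_\omega}\ \ {\mathcal F}(x,y_1,\dots,y_\omega)\}.
\end{equation}
Here $\omega\ge1$, $n_j\ge1$, the quantifiers $Q_j$ alternate, and $\mathcal F$ is any Boolean combination of conditions $h_i=0$ and $h_i>0$ with continuous definable functions $h_1,\dots,h_s$.

\begin{theorem}\label{th:formula}
For $S$ as in \eqref{eq:S} there is a compact set $T\subset\Real^n$ such that $T\simeq S$, $\Sph^n\setminus T\simeq\Sph^n\setminus S$, and
$$T=\{x\mid Q_1(i_1,y_1)\in I_1\times B_1\cdots Q_\omega(i_\omega,y_\omega)\in I_\omega\times B_\omega\ \ {\mathcal F}_{i_1\dots i_\omega}(x,y_1,\dots,y_\omega)\}.$$
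Here the $I_j$ are finite sets and the $B_j\subset\Real^{n_j}$ are closed balls. The formulae ${\mathcal F}_{i_1\dots i_\omega}$ are built by $\wedge$ and $\vee$ from non-strict inequalities, each comparing one of $h_i$, $|x|^2$, $|y_j|^2$ with a constant. In total, each function is compared with at most $4M$ constants, where
$$M=(n+1)(n+n_1+1)(n_2+1)\cdots(n_\omega+1).$$
\end{theorem}

We prove Theorem~\ref{th:main} by letting $\lambda$ depend on the point. By Hardt's theorem, $T$ is a deformation retract of the set of all pairs $(x,\lambda)$ with $x\in T(\lambda)$. It is therefore enough to lift discs from $U$ to this set (Section~\ref{sec:back}). Section~\ref{sec:windows} provides contractible sets of configurations, and Section~\ref{sec:T} uses them to build the lifts. For the complement we also need to know that a point of $G$ distinguishes at most $\dim G$ scales of infinitesimals (Section~\ref{sec:proof}). Theorem~\ref{th:formula} is proved in Section~\ref{sec:appl}.

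\begin{remark}
For higher orders one cannot take $d=\dim S$: the disconnected sets $[0,\eps_1]\cup[\delta_1,\eps_2]$ form a representation of order $2$ of $\{0\}\subset[0,1]$. We do not claim that the number $M$ in Theorem~\ref{th:formula} is optimal.
\end{remark}

\section{Topological background}\label{sec:back}

We use cell decomposition and the triangulation of definable sets and of continuous definable functions on compact sets \cite{Coste, Dries}. We also use Hardt's theorem \cite[Ch.~9]{Dries}: the parameter space of a definable family of pairs of sets has a finite definable partition, over each piece of which the family is topologically trivial.

Two standard facts on finite simplicial complexes will be needed. The \emph{carrier lemma} concerns contractible spaces $C_\sigma$ assigned to the closed simplices $\sigma$, with $C_\tau\subset C_\sigma$ for $\tau\subset\sigma$. It says that a map on a subcomplex, sending each $\sigma$ into $C_\sigma$, extends to such a map on the whole complex. The \emph{gluing lemma} concerns a complex $A$ covered by subcomplexes $A_i$, and a subcomplex $B$. It says that $B\hookrightarrow A$ is a homotopy equivalence if $X\cap B\hookrightarrow X$ is one for every intersection $X$ of one or more $A_i$ (see \cite[\S4.G]{Hatcher}).

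\begin{lemma}\label{le:generic}
Let ${\mathcal P}(x,t)$ be a definable property on $X\times(0,1)^k$. There is a finite definable partition of $X$ such that, for each compact definable subset $K$ of a piece, $\mathcal P$ has constant truth value on $K\times\Lambda_k(\phi)$ for some gauge $\phi$. In particular, a definable property of $t$ either holds generically or fails generically.
\end{lemma}

\begin{proof}
Take a cell decomposition compatible with $X\times(0,1)^k$ and $\mathcal P$, for the order of variables $x,t_k,\dots,t_1$. Over each cell $C\subset X$ there is a cell given by
$$0<t_i<f_i(x,t_{i+1},\dots,t_k),\qquad 1\le i\le k,$$
with continuous positive $f_i$. Let $K\subset C$ be compact and definable. We find $\phi$ by descending induction on $i$.

Suppose that the inequalities with indices above $i$ hold on $K\times\Lambda_{k-i}(\phi)$. The part of this set where $t_{i+1}\ge r$ is compact. Let $\mu(r)$ be the minimum of $1$ and of the values of $f_i$ on that part. Then $\mu$ is positive, non-decreasing and definable, so it is continuous on some $(0,c]$ with $c\le1$. Replacing $\phi(r)$ by $\min\{\phi(r),r\mu(cr)/2\}$ secures the $i$th inequality.
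\end{proof}

\begin{lemma}\label{le:cover}
Let $\{V_t\}$ be a definable family of open subsets of $G$. Let $K\subset G$ be compact and definable, $\dim K\le p$, and suppose that each point of $K$ lies in $V_t$ generically. Then $K\subset V_{t^0}\cup\dots\cup V_{t^p}$ for a generic concatenated sequence $(t^0,\dots,t^p)$.
\end{lemma}

\begin{proof}
Use induction on $p$, starting with $p=-1$ and $K=\emptyset$. Partition $K$ into pieces $C$ by Lemma~\ref{le:generic}, applied to the property $x\in V_t$. The closure of the union of the sets $\overline C\setminus C$ has dimension less than $p$. So it lies in $W:=V_{t^1}\cup\dots\cup V_{t^p}$ for generic $(t^1,\dots,t^p)$. For each such sequence the sets $C\setminus W=\overline C\setminus W$ are compact, and hence lie in $V_{t^0}$ for generic $t^0$. Thus the required inclusion does not fail generically, and so it holds generically.
\end{proof}

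\begin{lemma}\label{le:good}
Every definable open neighbourhood $V$ of a definable set $X\subset G$ contains a good neighbourhood of $X$.
\end{lemma}

\begin{proof}
Triangulate $G$ compatibly with $X$ and $V$. In the barycentric subdivision, let $L$ be the full subcomplex spanned by the barycentres lying in $X$. Let $U$ be the union of the open stars of its vertices. Then $X\subset U$, and $U\subset V$ because $V$ is open. The linear deformation retraction of $U$ onto $L$ maps $X$ into itself at all times, since a point of an open simplex $\sigma\subset X$ keeps a positive coordinate at the barycentre of $\sigma$. So $L$ is a deformation retract of both $X$ and $U$.
\end{proof}

Given a gauge $\phi$, choose an increasing homeomorphism $[\phi(1),1]\to[-1,0]$. It extends to a homeomorphism $(0,1]\to(-\infty,0]$ that turns $\phi$ into the shift $u\mapsto u-1$. We call this coordinate the \emph{$\phi$-scale}; it need not be definable. In the $\phi$-scale, $\Lambda_k(\phi^c)$ is the convex set
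$$\{t\mid t_i+c\le t_{i+1}\ \text{for}\ 1\le i\le k\},\qquad\text{where}\ t_{k+1}:=0.$$

\begin{lemma}\label{le:Hardt}
Let $\{Y_t\}$ be a definable family of subsets of $G$. For every sufficiently small gauge $\phi$, each fibre of
$$E:=\{(x,t)\mid t\in\Lambda_k(\phi),\ x\in Y_t\}$$
over $\Lambda_k(\phi)$ is a strong deformation retract of $E$. If the $Y_t$ are compact, then $E$ is closed in $G\times\Lambda_k(\phi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:generic}, one piece of Hardt's partition contains $\Lambda_k(\phi)$ for small $\phi$. So $E$ is a trivial bundle over a base that is convex in the $\phi$-scale. If the fibre is compact, the bundle projection is proper.
\end{proof}

We say that a map $f:(D^k,\partial D^k)\to(G,Y_t)$ has a \emph{$\phi$-lift} if there is a continuous $g:D^k\to\Lambda(\phi)$ with $g=t$ on $\partial D^k$ and $f(z)\in Y_{g(z)}$ for all $z$. We omit the subscript of $\Lambda$ when it is clear.

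\begin{lemma}\label{le:lift}
Let $m\le\infty$. Suppose that each definable open neighbourhood of $X$ generically contains $Y_t$. Suppose also that for every sufficiently small gauge $\phi$ and every integer $0\le k\le m$ there are a gauge $\psi\le\phi$ and a definable open set $V\supset X$ with the following property:
\begin{quote}
if $t\in\Lambda(\psi)$ and $Y_t\subset W\subset V$, then every map $(D^k,\partial D^k)\to(W,Y_t)$ is homotopic, as a map of pairs, to one that has a $\phi$-lift.
\end{quote}
Then for each good neighbourhood $U$ of $X$ the pair $(U,Y_t)$ is generically $m$-connected.
\end{lemma}

\begin{proof}
Take $\phi$ so small that the hypothesis and Lemma~\ref{le:Hardt} apply, and $Y_t\subset U$ on $\Lambda(\phi)$. Each inclusion $Y_t\hookrightarrow U$ is a homotopy equivalence $Y_t\to E$ followed by the projection $E\to U$. So for each $k$ it suffices to treat one $t\in\Lambda(\phi)$.

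Choose a good neighbourhood $W\subset U\cap V$ of $X$, and then $t\in\Lambda(\psi)$ with $Y_t\subset W$. Since $W\hookrightarrow U$ is a homotopy equivalence, a map $(D^k,\partial D^k)\to(U,Y_t)$ can be deformed into $(W,Y_t)$. It can then be deformed to a map $f$ with a $\phi$-lift $g$. Retract $(f,g):D^k\to E$ into the fibre over $t$, and project this homotopy to $U$.
\end{proof}

\section{Constructions with windows}\label{sec:windows}

The paths in the first lemma are made of segments in the sense of max--min convexity \cite{NS}.

\begin{lemma}\label{le:hit}
Let $P=\{u\in\Real^M\mid u_1\le\dots\le u_M\le a\}$. Given at most $M$ non-empty compact intervals in $(-\infty,a]$, the set of all $u\in P$ having a coordinate in each of them is contractible.
\end{lemma}

\begin{proof}
The set is clearly non-empty; fix a point $v$ in it. For $u$ in the set define $u^r\in P$ by
$$u^r_i:=\min\{u_i,\max\{v_i,r\}\}.$$
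As $r$ decreases from $a$ to $v_1$, this point moves from $u$ to the coordinatewise minimum of $u$ and $v$.

Let $J$ be one of the intervals, with $u_p,v_q\in J$. If $\max\{v_p,r\}\ge\min J$, then $u^r_p\in J$. Otherwise $v_p<v_q$ and $r<v_q$. Then $p<q$, so $u_q\ge u_p$, and $u^r_q=\min\{u_q,v_q\}\in J$. Thus the path stays in the set. Exchanging $u$ and $v$ gives a path in the set from $v$ to the same minimum. Together they form a path from $u$ to $v$ that depends continuously on $u$.
\end{proof}

\begin{lemma}\label{le:mix}
Any $\lambda,\mu\in\Lambda_{2M}(\phi)$ are joined by a path in $\Lambda_{2M}(\phi)$, depending continuously on $(\lambda,\mu)$, with the following property. At each time and for each $i$, the $i$th window contains the $i$th window of $\lambda$ or that of $\mu$.
\end{lemma}

\begin{proof}
The coordinatewise minimum $\nu$ of $\lambda$ and $\mu$ lies in $\Lambda_{2M}(\phi)$. Its $i$th window contains whichever of the two $i$th windows has the smaller right end. Lower the coordinates of $\lambda$ to those of $\nu$ one at a time, starting with the first. The intermediate points
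$$(\nu_1,\dots,\nu_{j-1},r,\lambda_{j+1},\dots,\lambda_{2M}),\qquad\nu_j\le r\le\lambda_j,$$
lie in $\Lambda_{2M}(\phi)$, and each of their windows contains the corresponding window of $\lambda$ or of $\nu$. Continue with the reverse of the same path from $\mu$ to $\nu$.
\end{proof}

\section{Topological relations between $T$ and $S$}\label{sec:T}

In this section and the next we use the notation of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:conn}
If $M\ge(m+1)\ell$, then $(U,T)$ is generically $m$-connected.
\end{proposition}

\begin{proof}
By (b), each definable open neighbourhood of $S$ generically contains $T$. We check the other hypothesis of Lemma~\ref{le:lift} with
$$\psi:=\phi^{2M},\qquad V:=\bigcup_{t\in\Lambda_{2\ell}(\psi)}\inte S_t.$$
By (a), $V\supset S$.

Work in the $\phi$-scale, and let $P$ be as in Lemma~\ref{le:hit} with $a=-4M$. For $u\in P$ let $\lambda(u)\in\Lambda_{2M}(\phi)$ be the configuration with windows $[u_i+2i-1,u_i+2i]$. For $t\in\Lambda_{2\ell}(\psi)$ with windows $[\eps_j,\delta_j]$, let $P(t)$ be the set of $u\in P$ having a coordinate in each interval $[\eps_j,\delta_j-2M]$. If $u\in P(t)$, then each window of $t$ contains a window of $\lambda(u)$. By monotonicity,
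\begin{equation}\label{eq:cert}
S_t\subset T(\lambda(u))\qquad\text{for}\ u\in P(t).
\end{equation}
By Lemma~\ref{le:hit}, any intersection of at most $m+1$ sets $P(t)$ is contractible.

Let $\lambda^0\in\Lambda_{2M}(\psi)$, and let $u^0\in P$ be the sequence of left ends of its windows. Then $u^0\in P(t)$ for all $t\subset\lambda^0$. Consider a map $f:(D^k,\partial D^k)\to(W,T(\lambda^0))$ with $W\subset V$ and $k\le m$.

We first adjust $f$ near the boundary. Triangulate $T(\lambda^0)$ so that the sets $S_t$, $t\subset\lambda^0$, are subcomplexes. Replace each barycentric coordinate $\beta$ by $\max\{\beta-\eta,0\}$, for a small $\eta>0$, and normalize. This self-map of $T(\lambda^0)$ is homotopic to the identity and sends a neighbourhood of each subcomplex into that subcomplex. Apply it to $f|_{\partial D^k}$, and make $f$ radially constant near $\partial D^k$. After this homotopy of pairs, every boundary point has a neighbourhood in $D^k$ mapped into some $S_t$ with $t\subset\lambda^0$. By the choice of $V$, every other point has a neighbourhood, disjoint from $\partial D^k$, mapped into some $S_t$ with $t\in\Lambda_{2\ell}(\psi)$.

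Take a fine triangulation of $D^k$. For each vertex $w$ choose $t_w\in\Lambda_{2\ell}(\psi)$ such that $f$ maps the closed star of $w$ into $S_{t_w}$, with $t_w\subset\lambda^0$ if $w\in\partial D^k$. To the simplex of the barycentric subdivision given by a flag $\sigma_0\subset\dots\subset\sigma_j$, assign the intersection of the sets $P(t_w)$ over the vertices $w$ of $\sigma_0$. These intersections are contractible, and they decrease on passing to faces. The carrier lemma gives a map $u:D^k\to P$ that respects the assignment and equals $u^0$ on $\partial D^k$. By \eqref{eq:cert}, $f(z)\in T(\lambda(u(z)))$ for all $z$.

Finally, each window of $\lambda(u^0)$ lies in the corresponding window of $\lambda^0$. Hence $T(\lambda^0)\subset T(\lambda)$ for all $\lambda$ on the segment from $\lambda(u^0)$ to $\lambda^0$. Attach to $D^k$ a collar on which $f$ is radially constant and the configuration runs along this segment. This gives a $\phi$-lift.
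\end{proof}

\begin{proposition}\label{prop:equiv}
If $M\ge(d+1)\ell$, then $T\hookrightarrow U$ is generically a homotopy equivalence.
\end{proposition}

\begin{proof}
Suppose first that $d=\dim G$. Triangulate $G$ compatibly with $U$ and $T$. As in Lemma~\ref{le:good}, $U$ deformation retracts onto a complex of dimension at most $d$ that has $T$ as a subcomplex. This simplicial pair is $d$-connected by Proposition~\ref{prop:conn}. So the complex can be deformed into $T$ cell by cell, keeping $T$ fixed.

Now let $\ell=1$ and $G':=\overline S$. The sets $S_t\cap G'$ represent $S$ in $G'$. Applying the first case to a good neighbourhood of $S$ in $G'$ contained in $U$, we see that $T\cap G'\hookrightarrow U$ is a homotopy equivalence. By the gluing lemma it remains to show that $X\cap G'\hookrightarrow X$ is generically a homotopy equivalence, where $X=\bigcap_{i\in I}S_{(\eps_i,\delta_i)}$ and $I\ne\emptyset$.

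Regard $X$ as a function $X_\eps$ of its smallest parameter $\eps=\eps_{\min I}$, the others being fixed. Put $X_0:=\bigcap_\eps X_\eps$. By monotonicity, a point of $X_0$ lies in $S_t$ generically. Hence $X_0\subset S$ by (b). For small $c$ the set $\{(x,\eps)\mid 0\le\eps\le c,\ x\in X_\eps\}$ is compact, by Lemma~\ref{le:Hardt}. It deformation retracts onto $X_c\times\{c\}$ by increasing $\eps$. For small $c$ it also deformation retracts onto $X_0\times\{0\}$, by triangulation of the function $\eps$. So $X_0\hookrightarrow X_c$ is a homotopy equivalence, and for the same reason so is $X_0\hookrightarrow X_c\cap G'$.

Thus $X\cap G'\hookrightarrow X$ is a homotopy equivalence at some point of every $\Lambda_{2|I|}(\phi)$. By Hardt's theorem for pairs, it is one generically.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to treat the complement and to prove (iii). Put $n:=\dim G$.

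\subsection{Scales distinguished by a point}

Given $b_1,\dots,b_n\in(0,1]$, consider the set of $r\in(0,1)$ such that, for each $j$, either $r<\phi(b_j)$ or $b_j<\phi(r)$. Call its connected components \emph{$\phi$-zones}. In the $\phi$-scale they are the components of $(-\infty,0)\setminus\bigcup_j[b_j-1,b_j+1]$, so there are at most $n+1$ of them.

\begin{lemma}\label{le:zones}
There is a gauge $\phi$ such that each $x\in G$ has numbers $b_1,\dots,b_n$ with the following property. For $t\in\Lambda_{2\ell}(\phi)$ with all coordinates in $\phi$-zones, whether $x\in S_t$ depends only on the number of coordinates of $t$ in each zone.
\end{lemma}

The levels used in the proof come from the theory of $T$-convexity \cite{DL, Tyne}. We prove the facts about them that we need.

\begin{proof}
For each $\phi$ the existence of such $b_j$ is a first-order condition on $x$, and it is preserved when $\phi$ decreases. Suppose that the lemma is false. Then in a sufficiently saturated elementary extension $\mathcal R$ there is a point $x\in G({\mathcal R})$ at which the condition fails for every gauge. Gauges are still understood to be defined over $\Real$.

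For $a,b\in(0,1]\subset\mathcal R$ write $a\prec b$ if $a\le\phi(b)$ for all gauges $\phi$. Since gauges can be composed, incomparability under $\prec$ is an equivalence relation. Its classes are convex, and we call them \emph{levels}. A sequence $a_1\prec\dots\prec a_p\prec1$ lies in every $\Lambda_p(\phi)$. By Lemma~\ref{le:generic} it lies in no $\Real$-definable set of dimension less than $p$, so it is independent over $\Real$. Hence the definable closure $\Real\langle x\rangle$ meets at most $n$ levels besides that of $1$. Choose $b_1,\dots,b_n\in\Real\langle x\rangle$ representing them, adding copies of $1$ if needed.

We claim the following. \emph{If $L$ is the definable closure of $\Real$ and finitely many elements, and the level of $a$ does not meet $L$, then this is the only new level met by $L\langle a\rangle$.}

Suppose that $g(a)$ has another new level, where $g$ is $L$-definable. Let $C$ and $C'$ be the sets of realizations of the cuts of $a$ and $g(a)$ over $L$. By the monotonicity theorem, $g$ is a monotone bijection from $C$ to $C'$. Each of $C$, $C'$ consists of all levels lying between two consecutive levels of $L$, or below the lowest one. By saturation, there is a level between any two levels and below any level. So neither $C$ nor $C'$ has a first or a last level. We can therefore choose $a_1,a_2,\ldots\in C$, each so far up in $C$ that $a_i$ and $g(a_i)$ avoid the levels of all earlier $a_j$ and $g(a_j)$. Also $a_i$ and $g(a_i)$ have different levels, since $a_i$ has the same type over $L$ as $a$. Thus $L\langle a_1,\dots,a_N\rangle$ contains $2N$ elements independent over $\Real$. Its dimension over $\Real$ is at most $\dim(L/\Real)+N$, which is a contradiction for large $N$. The claim follows.

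By the choice of $x$ and saturation, there are $t,t'$ lying in every $\Lambda_{2\ell}(\phi)$ such that:
\begin{itemize}
\item no coordinate of $t$ or $t'$ has the level of any $b_j$;
\item $t_i<b_j$ if and only if $t'_i<b_j$;
\item $x\in S_t$ and $x\notin S_{t'}$.
\end{itemize}
Suppose that $t_1\mapsto t'_1,\dots,t_i\mapsto t'_i$ defines an elementary isomorphism
$$\theta:\ \Real\langle x,t_1,\dots,t_i\rangle\to\Real\langle x,t'_1,\dots,t'_i\rangle$$
over $\Real\langle x\rangle$. By the claim, every element of $(0,1]$ in its domain has the level of one of $1,b_1,\dots,b_n,t_1,\dots,t_i$. Since $\theta$ preserves $\prec$, it sends the cut of $t_{i+1}$ to the cut of $t'_{i+1}$. By o-minimality it extends by $t_{i+1}\mapsto t'_{i+1}$. By induction, $t$ and $t'$ have the same type over $\Real\langle x\rangle$. This contradicts the third condition.
\end{proof}

Fix a gauge $\phi_1$ given by Lemma~\ref{le:zones}. Say that $x$ is \emph{rejected} on an interval $I$ if $x\notin\inte S_t$ for every $t\in\Lambda_{2\ell}(\phi_1)$ with all coordinates in $I$. The points rejected on $I$ form a closed set.

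\begin{lemma}\label{le:reject}
For generic $(p_1,\eps_1,\delta_1,q_1,\dots,p_\ell,\eps_\ell,\delta_\ell,q_\ell)$, and $t=(\eps_1,\delta_1,\dots,\eps_\ell,\delta_\ell)$, no point of $S_t$ is rejected on all the intervals $[p_j,q_j]$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{le:generic}, such a point exists for every sequence in $\Lambda_{4\ell}(\psi)$, for some gauge $\psi\le\phi_1$. Let $V$ be the union of the sets
$$\inte S_{t^1}\cap\dots\cap\inte S_{t^\ell},\qquad(t^1,\dots,t^\ell)\in\Lambda_{2\ell^2}(\psi^2).$$
By (a), $V$ is a definable open neighbourhood of $S$. By (b), there is $t\in\Lambda_{2\ell}(\psi^3)$ with $S_t\subset V$.

In the $\psi$-scale put $q_j:=\delta_j+1$ and $p_{j+1}:=\delta_j+2$ for $j<\ell$, and $q_\ell:=-1$. Let $p_1\to-\infty$. By compactness of $S_t$, some $x\in S_t$ is rejected on $(-\infty,q_1]$ and on $[p_j,q_j]$ for all $j\ge2$. Take $t^1,\dots,t^\ell$ witnessing $x\in V$. The intervals spanned by their coordinates lie below $-1$, at mutual distances at least $2$. Each of the $\ell-1$ unit intervals $[q_j,p_{j+1}]$ meets at most one of them. So some $t^i$ lies in an interval on which $x$ is rejected, although $x\in\inte S_{t^i}$. This is a contradiction.
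\end{proof}

\subsection{The complement}

Assume that $M\ge(d+1)\ell$. Put $c:=6M+4n+3$ and
$$F_x(\phi):=\{\lambda\in\Lambda_{2M}(\phi)\mid x\notin T(\lambda)\}.$$
By monotonicity, enlarging windows within $\Lambda_{2M}(\phi)$ does not lead out of $F_x(\phi)$.

\begin{lemma}\label{le:null}
For every sufficiently small gauge $\phi$ and every $x\in G$ with $F_x(\phi^c)\ne\emptyset$, the inclusion $F_x(\phi^c)\hookrightarrow F_x(\phi)$ is null-homotopic.
\end{lemma}

\begin{proof}
If $\ell=1$, the paths of Lemma~\ref{le:mix} between points of $F_x(\phi)$ stay in $F_x(\phi)$, so this set is contractible. Let $\ell>1$, so that $d=n$. Take $\phi\le\phi_1$ such that Lemma~\ref{le:reject} holds on $\Lambda_{4\ell}(\phi)$. Fix $x$, and the numbers $b_j$ given for $x$ and $\phi_1$ by Lemma~\ref{le:zones}. We work in the $\phi$-scale, and ``zone'' means $\phi$-zone. Each zone lies in a $\phi_1$-zone.

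\emph{Step 1: zones containing many windows.} For $\lambda\in F_x(\phi^c)$ let $J(\lambda)$ be the set of zones that contain at least $\ell$ windows of $\lambda$. Each interval $[b_j-1,b_j+1]$ meets at most one window. So at least $M-n>(n+1)(\ell-1)$ windows lie in zones, and $J(\lambda)\neq\emptyset$. Since zones are open, $Z\in J(\lambda)$ is an open condition on $\lambda$. Let $\mathcal Z$ be the union of all the sets $J(\lambda)$. By Lemma~\ref{le:zones}, $x$ is rejected on each $Z\in\mathcal Z$.

\emph{Step 2: a contractible subset of $F_x(\phi)$.} Each $Z\in\mathcal Z$ contains an interval $[a,a+c]$. Let $\mu^Z$ be the configuration with coordinates $a+3i$, $1\le i\le2M$. For non-empty $J\subset\mathcal Z$, let $A_J$ be the set of $\mu\in\Lambda_{2M}(\phi)$ such that, for each $i$, the $i$th window of $\mu$ contains the $i$th window of some $\mu^Z$ with $Z\in J$. By Lemma~\ref{le:mix}, $A_J$ is contractible.

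We have $A_{\mathcal Z}\subset F_x(\phi)$. Otherwise, by monotonicity, $x\in S_t$ for a configuration $t$ made of windows of the $\mu^Z$. Then $t\in\Lambda_{2\ell}(\phi^3)$, and each interval $[\eps_j-1,\delta_j+1]$ lies in a zone from $\mathcal Z$. This contradicts Lemma~\ref{le:reject}.

By the carrier lemma there is a map from the simplex with vertex set $\mathcal Z$ to $A_{\mathcal Z}$ that sends each face $J$ into $A_J$. Compose it with a partition of unity subordinate to the open sets $\{\lambda\mid Z\in J(\lambda)\}$. We obtain a null-homotopic map $\nu:F_x(\phi^c)\to F_x(\phi)$ with $\nu(\lambda)\in A_{J(\lambda)}$.

\emph{Step 3: the inclusion is homotopic to $\nu$.} Let $\lambda^+\in\Lambda_{2M}(\phi)$ be obtained from $\lambda$ by moving both ends of every window outwards by $2n+1$. Go linearly from $\lambda$ to $\lambda^+$, and then to $\nu(\lambda)$ by the path of Lemma~\ref{le:mix}. This path depends continuously on $\lambda$, and its first part lies in $F_x(\phi)$. We check the second part.

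Move each end of a window of $\lambda$ that is not in a zone outwards into a zone, by at most $2n+1$. This gives $\lambda'\in F_x(\phi)$, whose windows lie in those of $\lambda^+$. Each $Z\in J(\lambda)$ contains at least $\ell$ windows of $\lambda'$.

Suppose that $x\in T(\mu)$ for some $\mu$ on the second part of the path. Shrinking windows, we find $t\in\Lambda_{2\ell}(\phi)$ with $x\in S_t$, each of whose windows is a window of $\lambda'$ or lies in some $Z\in J(\lambda)$. For each $Z\in J(\lambda)$, replace the windows of $t$ lying in $Z$ by equally many windows of $\lambda'$ lying in $Z$. The result is a configuration $t'\subset\lambda'$ with the same number of coordinates in each zone as $t$. By Lemma~\ref{le:zones}, $x\in S_{t'}\subset T(\lambda')$, a contradiction.
\end{proof}

The next proof uses the skeleton-by-skeleton method of the theory of continuous selections (see \cite{Gutev}).

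\begin{proposition}\label{prop:compl}
Generically $G\setminus T\subset U'$, and the inclusion is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:cover} with $V_t=\inte S_t$, each compact definable subset of $S$ generically lies in $T$. Equivalently, each definable open neighbourhood of $G\setminus S$ generically contains $G\setminus T$. By Whitehead's theorem it now suffices to check the other hypothesis of Lemma~\ref{le:lift} for $m=\infty$ and $Y_\lambda=G\setminus T(\lambda)$.

Fix a small gauge $\phi$ and $k\ge0$. Put $\psi_j:=\phi^{c^{k-j}}$ for $0\le j\le k$, and take
$$\psi:=\psi_0,\qquad V:=\{x\mid F_x(\psi_0)\ne\emptyset\}.$$
The set $V$ is open and definable, and it contains $G\setminus S$ by (b). Let $\lambda^0\in\Lambda_{2M}(\psi_0)$, and let $f:D^k\to V$ send $\partial D^k$ into $G\setminus T(\lambda^0)$. By Lemma~\ref{le:Hardt}, the set
$$E_j:=\{(z,\lambda)\mid\lambda\in F_{f(z)}(\psi_j)\}$$
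is open in $D^k\times\Lambda_{2M}(\psi_j)$. Choose a compact set $\Gamma_0\subset E_0$ that contains $\partial D^k\times\{\lambda^0\}$ and projects onto $D^k$.

Suppose that a compact set $\Gamma_j\subset E_j$ is given, where $j<k$. For $z\in D^k$, let $C_z$ be a compact neighbourhood in $F_{f(z)}(\psi_j)$ of the fibre of $\Gamma_j$ over $z$. By Lemma~\ref{le:null}, $C_z$ contracts within a compact set $C'_z\subset F_{f(z)}(\psi_{j+1})$. Choose a compact neighbourhood $N_z$ of $z$ such that the fibres of $\Gamma_j$ over $N_z$ lie in $C_z$, and $N_z\times C'_z\subset E_{j+1}$. Select finitely many $N_z$ whose interiors cover $D^k$. Let $\Gamma_{j+1}\supset\Gamma_j$ be the union of the corresponding sets $N_z\times C'_z$.

Triangulate $D^k$ so finely that, for each $j$, every simplex lies in one of the sets $N_z$ selected at stage $j$. Put $g=\lambda^0$ on $\partial D^k$, and define $g$ at the other vertices so that its graph lies in $\Gamma_0$. Suppose that $g$ is defined on the $j$-skeleton with graph in $\Gamma_j$. It maps the boundary of a $(j+1)$-simplex $\sigma\subset N_z$ into $C_z$, so it extends to a map $\sigma\to C'_z$. Do this for all such $\sigma$ not contained in $\partial D^k$. After $k$ steps the graph of $g$ lies in $\Gamma_k\subset E_k$, so $g$ is a $\phi$-lift of $f$.
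\end{proof}

Parts (i) and (ii) of Theorem~\ref{th:main} are Propositions~\ref{prop:conn}, \ref{prop:equiv} and \ref{prop:compl}.

\subsection{Sharpness}

Let $S=G=[0,1]^m$, and let $S_t$ be the set of points with no coordinate in $(\eps_1,\delta_\ell)$. This is a representation of order $\ell$. Take $M=(m+1)\ell-1$. A point is outside $T$ exactly when each of the $m\ell$ intervals $(\eps_i,\delta_{i+\ell-1})$ contains one of its $m$ coordinates.

A number lies in at most $\ell$ of these intervals. If it lies in exactly $\ell$, then it belongs to some $(\eps_p,\delta_p)$, and the intervals are those with $p-\ell<i\le p$. So $G\setminus T$ consists of the points whose coordinates lie, in some order, in the open windows numbered $\ell,2\ell,\dots,m\ell$. This is a union of $m!$ open boxes with disjoint closures inside the open cube. Thus $\widetilde H_{m-1}(T)\neq0$ and $G\setminus T\ne\emptyset$, which proves (iii).

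\section{Applications}\label{sec:appl}

\subsection{Sets defined by first-order formulae}

Call a monotone family a \emph{weak representation} if it satisfies (a), and satisfies (b) for one-point sets $K$.

\begin{lemma}\label{le:quant}
Let $Y$ be compact and definable, and let $\{X_t\}$ be a weak representation of order $\ell$ of $X\subset G\times Y$. Split a configuration of $(p+1)\ell$ windows into consecutive groups $t^0,\dots,t^p$ of $\ell$ windows. If $p\ge\dim Y$, then the sets
$$\{x\mid\forall y\ \exists i\ \ (x,y)\in X_{t^i}\}\qquad\text{and}\qquad\{x\mid\exists y\ \forall i\ \ (x,y)\in X_{t^i}\}$$
form weak representations of $\{x\mid\forall y\ (x,y)\in X\}$ and $\{x\mid\exists y\ (x,y)\in X\}$ respectively. If $p\ge\dim G+\dim Y$, the second family is a representation.
\end{lemma}

\begin{proof}
Both families are monotone and consist of compact sets.

Consider the first. If $\{x\}\times Y\subset X$, then by Lemma~\ref{le:cover} the interiors of the $X_{t^i}$ generically cover $\{x\}\times Y$. As $Y$ is compact, they also cover $\{x'\}\times Y$ for $x'$ near $x$. If instead $(x,y)\notin X$ for some $y$, then generically $(x,y)$ lies in no $X_{t^i}$.

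Consider the second. A point of $X$ is generically interior to all the $X_{t^i}$, and the projection is open, so (a) holds. Let $K\subset G$ be compact and definable, with $(K\times Y)\cap X=\emptyset$ and $\dim K+\dim Y\le p$. By Lemma~\ref{le:cover}, the complements of the $X_{t^i}$ generically cover $K\times Y$. This gives (b) for $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Put $y_0:=x$ and $n_0:=n$. Let $r_j:=1/(1+|y_j|^2)$, extended by $0$ to $\Sph^{n_j}$. Write $\mathcal F$ without negations, using atoms $g>0$ and $g\ge0$ with $g=\pm h_i$. For $j=\omega,\dots,1$ in turn, replace the current formula $\Psi$ by
\begin{equation}\label{eq:guard}
(r_j>0)\wedge\Psi\qquad\text{or}\qquad(-r_j\ge0)\vee\big((r_j>0)\wedge\Psi\big),
\end{equation}
according as $Q_j$ is $\exists$ or $\forall$. Finally make the first replacement for $j=0$. The resulting formula defines a set $X\subset\prod_j\Sph^{n_j}$, because the $h_i$ play no role where some $y_j=\infty$. Applying the quantifiers $Q_j$ over the spheres to $X$ gives $S$.

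Define $X_{(\eps,\delta)}$ by changing every atom $g>0$ to $g\ge\delta$, and every atom $g\ge0$ to $g\ge-\eps$, including the atoms in \eqref{eq:guard}. The $h_i$ now matter only where all $r_j\ge\delta$, so $X_{(\eps,\delta)}$ is compact. The family is monotone. An atom that is true at a point becomes true near that point when $\delta$ is small, which gives (a). Condition (b) follows by compactness from $\bigcap_\eps X_{(\eps,\delta)}\subset X$.

Suppose that $Q_1=\exists$. Apply Lemma~\ref{le:quant} to $y_\omega,\dots,y_2$ with $p=n_j$, and to $y_1$ with $p=n+n_1$. This gives a representation of $S$ in $\Sph^n$ of order $M/(n+1)$. By Theorem~\ref{th:main}(ii), a generic $T(\lambda)$ has the required homotopy properties.

Its formula has the required shape. The choice of $t\subset\lambda$ is the index $i_1$. The index introduced after $y_j$ carries the quantifier $Q_{j+1}$ and serves as $i_{j+1}$. The index introduced after $y_\omega$ becomes a conjunction or disjunction inside ${\mathcal F}_{i_1\dots i_\omega}$. The $h_i$ and $r_j$ are compared only with the numbers $\pm\eps_q$ and $\pm\delta_q$, $1\le q\le M$. All points $y_j$ with $r_j\le\eps_1$ behave in the formula as $\infty$ does, so $y_j$ may be restricted to the ball $B_j:=\{r_j\ge\eps_1\}$.

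Suppose that $Q_1=\forall$. Apply the construction to the negated formula, using the second replacement in \eqref{eq:guard} for $j=0$. It gives a compact set $T'\ni\infty$ with $T'\simeq\Sph^n\setminus S$ and $\Sph^n\setminus T'\simeq S$. Cut off the $h_i$ outside the set where all $r_j\ge\eps_1$, so that they become continuous on the product of spheres. In the formula for $T'$ replace each atom $g\ge a$ by the function $g-a$, each $\exists$ and $\vee$ by $\max$, and each $\forall$ and $\wedge$ by $\min$. We get a continuous definable function $v$ on $\Sph^n$ with $T'=\{v\ge0\}$.

Put $T:=\{v\le-\eta\}$ for a small $\eta\in(0,\delta_1-\eps_1)$. By triangulation of $v$, we have $T\simeq\{v<0\}$ and $\Sph^n\setminus T\simeq T'$. The set $T$ is defined by the dual formula, with atoms $g\le a-\eta$. In that formula too, points with $r_j\le\eps_1$ behave as $\infty$ does. So the cut-off has no effect, and $y_j$ may be restricted to $B_j$.
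\end{proof}

\subsection{Sentences over compact domains}

In the revised version of \cite{SS}, Schaefer and \v{S}tefankovi\v{c} conjecture that no level of the hierarchy of the theory of the reals changes if the variables are confined to $[-1,1]$ and only strict inequalities, without negations, are allowed. They note that this holds for the first two levels. The construction above gives all the others. Polynomials here have integer coefficients, and exponents are written in unary.

\begin{corollary}
Fix $\omega\ge2$. A prenex sentence about the real field with $\omega$ quantifier blocks can be transformed in polynomial time into an equivalent one with the same sequence of quantifiers, with all variables in $[-1,1]$, and with only non-strict inequalities joined by $\wedge$ and $\vee$. The same holds with strict inequalities.
\end{corollary}

\begin{proof}
Take the family $X_{(\eps,\delta)}$ of the previous proof, with $n=0$, and apply Lemma~\ref{le:quant} to each block with $p=n_j$. This gives a formula $\Theta(\lambda_1,\dots,\lambda_N)$ with non-strict inequalities, where $N=2\prod_j(n_j+1)$, that is generically equivalent to the given sentence. Its variables may be restricted to $[-1/\eps_1,1/\eps_1]$. Rescale them to $[-1,1]$ and clear denominators. Expand the finite quantifiers and rename variables to obtain a prenex form with the same sequence of quantifiers. For fixed $\omega$ it has polynomial length.

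By quantifier elimination \cite[Theorem~14.16]{BPR}, $\Theta$ is equivalent to a quantifier-free formula with integer polynomials of degree and coefficient bit size at most $D=2^b$, where $b\ge1$ is a fixed polynomial in the input length. Put $B:=2D$ and $\lambda^*_i:=2^{-B^{N+1-i}}$. At $\lambda^*$, the monomials of such a polynomial are distinct powers of $2^{-B}$, and the largest is the one with the lexicographically least exponent vector. Since $2^D\sum_{j\ge1}2^{-jB}<1$, this term determines the sign at $\lambda^*$. It also determines the sign generically. So $\Theta(\lambda^*)$ is equivalent to the given sentence.

The $\lambda_i^*$ occur among the numbers defined by $2z_0=1$ and $z_{j+1}=z_j^2$ for $j<(b+1)N$. Add the variables $z_j$ to an existential block, which exists because $\omega\ge2$, and add these equations as pairs of non-strict inequalities. For the strict version, transform the negation of the sentence and negate the result.
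\end{proof}

\subsection{Families that are not monotone}

Monotonicity cannot simply be dropped from Theorem~\ref{th:main}, even under the conditions of \cite{GV}.

\begin{example}
In $G=[0,1]^2$ put
$$S_\delta=[\delta,1]\times(\{0\}\cup[\delta,1]),\qquad S_{\delta,\eps}=S_\delta\cup\big((\{\delta\}\cup[2\delta,1])\times[0,\eps]\big).$$
The conditions of \cite{GV} listed in Example~\ref{ex:GV} hold, and $S=(0,1]\times[0,1]$ is contractible. For every $M\ge2$, a generic $T$ contains the boundary of the rectangle $(\delta_2,2\delta_2)\times(\eps_1,\delta_1)$ and misses the rectangle itself. So $H_1(T)\ne0$.
\end{example}

However, Theorem~\ref{th:main} applies to every family satisfying (a) and (b) once its parameters are allowed to sweep out intervals.

\begin{proposition}
\begin{itemize}
\item[(i)] Let $\{A_t\}$, $t\in(0,1)^k$, be any definable family of compact subsets of $G$ satisfying {\rm(a)} and {\rm(b)}. Then the sets
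$$\bigcup\{A_t\mid\delta_i\le t_i\le\eps_{i+1}\ \text{for}\ 1\le i\le k\}$$
form a representation of $S$ of order $k+1$.
\item[(ii)] Let $\{S_{\delta,\eps}\}$ satisfy the conditions of \cite{GV} listed in Example~\ref{ex:GV}. Then for a small constant $c>0$ the sets $\bigcup_{\delta\le\delta'\le c}S_{\delta',\eps}$ form a representation of $S$ of order $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Both new families are monotone.

(i) If the configuration lies in $\Lambda_{2k+2}(\phi)$, then every $t$ in the union lies in $\Lambda_k(\phi)$. So (a) and (b) are inherited, and the union is compact for small $\phi$ by Lemma~\ref{le:Hardt}.

(ii) Take $\phi$ from Lemma~\ref{le:Hardt}, and $c:=\phi(1)$. For $(\eps,\delta)\in\Lambda_2(\phi)$ the union is compact. It contains $S_{\delta,\eps}$, so (a) holds. Fix $\delta$ and a compact definable set $K\subset G\setminus S$. As $\eps\searrow0$, the compact sets $\{(x,\delta')\mid\delta\le\delta'\le c,\ x\in K\cap S_{\delta',\eps}\}$ decrease and have empty intersection. So they are empty for small $\eps$, and (b) follows from Lemma~\ref{le:generic}.
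\end{proof}

\end{document}
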